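# A short proof of the limit theorem and of bootstrap consistency for degenerate $U$- and $V$-statistics under weak dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leucht (2012) found the limit distributions of degenerate $U$- and $V$-statistics of $\tau$-dependent observations and showed that model-based bootstrap methods reproduce them. We give a short proof of both results under the original assumptions. It rests on one inequality: a kernel of bounded norm that is small on a large ball produces a small statistic. The kernel can therefore be replaced by a multilinear interpolant on a finite grid. Lipschitz kernels, locally Lipschitz kernels and the bootstrap are covered by a single argument. Wavelets play no part in the convergence proof, and the original wavelet series for the limit is recovered afterwards.

## 1. Introduction

Goodness-of-fit criteria of Cramér–von Mises type and many $L_2$-tests for time series lead to degenerate $U$- or $V$-statistics. With independent data, their limit laws are found by diagonalizing the kernel. With dependent data, this method calls for information on the eigenfunctions that is seldom available. Leucht [14] obtained the limit laws from moment and smoothness conditions alone.

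Since these laws are not pivotal, critical values are usually computed by resampling. The second main result of [14] justifies model-based bootstrap methods for this purpose. Both results are stated in terms of the $\tau$-dependence of Dedecker and Prieur [6], which also applies to bootstrap processes that fail to be mixing.

The original proof truncates the kernel and approximates it by wavelets in two further stages, with a new second moment computation at each stage. This chain is adapted once for non-Lipschitz kernels and once more for the bootstrap. A separate Fourier argument shows that the limit has no atoms.

Our proof has three steps.

1. We bound the second moment of the statistic once, for an arbitrary kernel, in terms of one seminorm and the size of the kernel on a ball.
2. We clip the kernel at the variable level $(c-|z|)_+$. This makes it bounded, compactly supported and globally Lipschitz at the same time. We then interpolate it on a grid, which does not increase its Lipschitz constant.
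3. The interpolant has finite rank, so the central limit theorem applies.

The limit is constructed by extending a linear map from a dense subspace. It is thus independent of the approximation scheme, and no series has to be summed. All three steps are carried out for triangular arrays, so the bootstrap needs no further estimates.

Theorems 2.1 and 3.1 below are Leucht's, and our contribution is the proof. No lemma of [14] is used. Apart from elementary probability, the convergence proof needs only the coupling property of $\tau$. We use the diagonal form of the second Wiener chaos to exclude atoms, and basic facts on wavelets to match our limit with the formula in [14].

Section 2 reviews earlier work and states the limit theorems. Section 3 treats the bootstrap. The proofs are collected in Section 4.

## 2. Limit distributions of $U$- and $V$-statistics

### 2.1. Survey of earlier work

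For a stationary sequence $(X_k)_{k\in\mathbb N}$ in $\mathbb R^d$ and a symmetric degenerate function $h$, consider
$$
nU_n=\frac1n\sum_{1\le i\ne j\le n}h(X_i,X_j),\qquad nV_n=\frac1n\sum_{i,j=1}^n h(X_i,X_j).
$$
In the independent case, one truncates the spectral expansion of $h$, applies the central limit theorem, and bounds the remainder in $L_2$; see Serfling [18]. Eagleson [11] and Borisov and Volodko [3] extended this to mixing sequences under summability conditions on the expansion. Babbel [1] used Haar wavelets instead.

Other methods exploit additional structure. Leucht and Neumann [15] and Dehling, Sharipov and Wendler [8] treat positive semidefinite kernels. Denker and Gordin [10] work with kernels in a projective tensor product. Beutner and Zähle [2] use integration by parts for real-valued data. None of this structure is assumed in [14], and we know of no other proof in that generality.

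We keep the classical plan of approximation by finite sums of products and borrow several ideas. The counting of index quadruples in Lemma 2.1 goes back to Yoshihara [20]; see Giraudo [12] for a recent version. Its combination with $\tau$-coupling and Hölder's inequality is taken from [14]. Our modulus $M_n$ is similar in spirit to the continuity conditions of Dehling and Wendler [9]. Shen, Han and Witten [19] use uniform finite-rank approximation on compact sets to prove tail bounds. The central limit theorem behind Lemma 2.3 is known (Neumann and Paparoditis [16]). We include a direct proof by a telescoping argument of Lindeberg type; cf. Rio [17].

### 2.2. Main results

We write $|\cdot|$ for the $l_1$-norm, $\|\cdot\|_s$ for the $L_s$-norm, $\|\cdot\|_\infty$ for the supremum norm, and $C$ for a generic constant. A *kernel* is a real function of $z=(x,y)\in\mathbb R^d\times\mathbb R^d$ that is Lipschitz on every ball. It has *finite rank* if it is a finite sum of products $(u\otimes v)(x,y)=u(x)v(y)$ of bounded Lipschitz functions.

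**Definition 2.1** ([6]). For an integrable random vector $Y$ and a $\sigma$-algebra $\mathcal M$, let
$$
\tau(\mathcal M,Y)=\mathbb E\sup_{\operatorname{Lip}(g)\le1}\Big|\int g\,dP_{Y|\mathcal M}-\int g\,dP_Y\Big|.
$$
The coefficient $\tau_r$ of a sequence $(X_k)$ is the supremum of $\tau(\sigma(X_1,\dots,X_s),(X_{t_1},X_{t_2},X_{t_3}))$ over all $s+r\le t_1\le t_2\le t_3$.

We use the following coupling property [5, 7]. On an enlarged probability space there is a copy $\widetilde Y$ of $Y$, independent of $\mathcal M$, such that
$$
\mathbb E|Y-\widetilde Y|=\tau(\mathcal M,Y).\tag{2.1}
$$

The assumptions are those of [14].

**(A1)** $(X_k)$ is strictly stationary with marginal law $P_X$, $\mathbb E|X_1|<\infty$, and $\sum_r r\tau_r^\delta<\infty$ for some $\delta\in(0,1)$.

**(A2)** $h$ is symmetric and $\int h(x,y)P_X(dx)=0$ for all $y$. For some $\nu>(2-\delta)/(1-\delta)$ and an independent copy $\widetilde X_1$ of $X_1$,
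$$\sup_{k\ge1}\mathbb E|h(X_1,X_{1+k})|^\nu+\mathbb E|h(X_1,\widetilde X_1)|^\nu<\infty .$$

In addition, one of the following two conditions is imposed.

**(A3)** $h$ is Lipschitz continuous.

**(A4)** $\sum_r r\tau_r^{\delta^2}<\infty$, and there is a continuous $f\ge0$ with
$$|h(x,y)-h(\bar x,\bar y)|\le f(x,\bar x,y,\bar y)\,(|x-\bar x|+|y-\bar y|).$$
With $\eta=1/(1-\delta)$ and some $A>0$, the expectation
$$\mathbb E\Big(\max_{a_1,a_2\in[-A,A]^d}f(Y_1,Y_2+a_1,Y_3,Y_4+a_2)^\eta\,|Y_5|\Big)$$
is bounded over all joint laws of $Y_1,\dots,Y_5$ with marginals $P_X$.

To include the bootstrap from the start, we consider arrays $(X_{n,k})_{k\le n}$ of the following kind.

**(B1)** Each row is stationary with marginal law $P_n$, and $\sup_n\mathbb E|X_{n,1}|<\infty$. The dependence coefficients of all rows are bounded by numbers $\bar\tau_r$ with $\sum_r r\bar\tau_r^{\gamma\delta}<\infty$ for some $\delta\in(0,1)$ and $\gamma\in(0,1]$. For each $r$, $(X_{n,1},X_{n,1+r})\xrightarrow{d}(X_1,X_{1+r})$.

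Put $p=(2-\delta)/(1-\delta)$ and fix $\nu>p$. The *test pairs* of row $n$ are the pairs $(X_{n,i},X_{n,j})$ with $i\neq j$, together with a pair having law $P_n\otimes P_n$. For a kernel $H$, let $N_{n,s}(H)$ be the maximum of $\|H(Y)\|_s$ over all test pairs $Y$. Let $M_n(H)\in[0,\infty]$ be the least constant such that
$$
\mathbb E|H(Y)-H(Y')|\le M_n(H)\,(\mathbb E|Y-Y'|)^\gamma
$$
for all pairs $Y,Y'$ whose four $\mathbb R^d$-valued components have law $P_n$. Define the seminorm
$$
[H]_n=N_{n,\nu}(H)+M_n(H).
$$
Since $\mathbb E|Y-Y'|\le C$ for such pairs,
$$
[H]_n\le\|H\|_\infty+C\operatorname{Lip}(H).\tag{2.2}
$$

When $[H]_n<\infty$, set
$$
H^\circ(x,y)=H(x,y)-\int H(x,\cdot)\,dP_n-\int H(\cdot,y)\,dP_n+\iint H\,dP_n\,dP_n,
$$
$$
W_n(H)=\frac1n\sum_{1\le i\ne j\le n}H^\circ(X_{n,i},X_{n,j}).
$$
The map $H\mapsto W_n(H)$ is linear. The next inequality controls every approximation error in this paper.

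**Lemma 2.1.** *Assume (B1). There are constants $C,\kappa>0$ such that, for all $n$, all $B,R>0$ and all kernels with $[H]_n\le B$,*
$$
\mathbb E\,W_n(H)^2\le C B^{\delta}\Big(\sup_{|z|\le R}|H(z)|+BR^{-\kappa}\Big)^{2-\delta}.
$$

We allow the kernel to vary with $n$.

**(B2)** The kernels $h_n$ converge pointwise to a kernel $h$. On each ball they have a common Lipschitz constant, and $\sup_n[h_n]_n<\infty$.

For $c>0$ and $m\in\mathbb N$, define
$$
T_cH(z)=\max\big\{-(c-|z|)_+,\ \min\{H(z),(c-|z|)_+\}\big\},
$$
$$
q_{c,m}=\sum_{a,b\in\mathbb Z^d}T_ch\Big(\frac am,\frac bm\Big)\,\omega_a\otimes\omega_b,\qquad \omega_a(x)=\prod_{i=1}^d(1-|mx_i-a_i|)_+ .
$$
Thus $q_{c,m}$ is the multilinear interpolant of $T_ch$ on the grid of mesh $1/m$. It has finite rank because $T_ch$ has compact support, and it does not depend on the array.

**Lemma 2.2.** *Assume (B1) and (B2).*

*(i) For fixed $c$, the kernels $T_ch_n$ are bounded by $c$, have a common Lipschitz constant $L_c$, and converge uniformly to $T_ch$.*

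*(ii) $\displaystyle\lim_{c\to\infty}\limsup_{m\to\infty}\limsup_{n\to\infty}\|W_n(h_n-q_{c,m})\|_2=0$.*

Let $G$ be a centered Gaussian process, indexed by the bounded Lipschitz functions on $\mathbb R^d$, with covariance
$$
\Gamma(u,v)=\lim_{n\to\infty}\frac1n\sum_{i,j=1}^n\operatorname{cov}(u(X_i),v(X_j)).
$$
Under (A1) this limit exists, by (4.3) below. For a finite-rank kernel $q=\sum_k u_k\otimes v_k$, put
$$
Z(q)=\sum_k\big[G(u_k)G(v_k)-\operatorname{cov}(u_k(X_1),v_k(X_1))\big].\tag{2.3}
$$

**Lemma 2.3.** *Assume (A1) and (B1).*

*(i) If the functions $u_n$ are uniformly bounded and uniformly Lipschitz, then $n^{-1}\sum_{i=1}^n u_n(X_{n,i})-\mathbb Eu_n(X_{n,1})\xrightarrow{P}0$.*

*(ii) If $q$ has finite rank, then $W_n(q)\xrightarrow{d}Z(q)$.*

We can now construct the limit. Assume (A1), (A2), and either (A3) or (A4). The *constant array* $X_{n,k}=X_k$ satisfies (B1), with $\gamma=1$ under (A3) and $\gamma=\delta$ under (A4). For this array, let
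$$
[H]=\sup_n[H]_n,\qquad \mathcal K=\{H:[H]<\infty\},\qquad \rho(H)=\limsup_{n\to\infty}\|W_n(H)\|_2 .
$$
Then $h\in\mathcal K$. Indeed, (A2) bounds $N_{n,\nu}(h)$, and (A3) bounds $M_n(h)$ directly. Under (A4), the bound on $M_n(h)$ follows from Hölder's inequality in the form
$$
\mathbb E(\Lambda|Y-Y'|)\le\big(\mathbb E[\Lambda^\eta(|Y|+|Y'|)]\big)^{1-\delta}\,(\mathbb E|Y-Y'|)^\delta,\qquad\Lambda\ge0,\tag{2.4}
$$
where $\Lambda$ is $f$ evaluated at the components of $Y$ and $Y'$.

By Lemma 2.1, $\rho$ is a finite seminorm on $\mathcal K$. By Lemma 2.2, applied to constant sequences of kernels, the finite-rank kernels are $\rho$-dense in $\mathcal K$. By Lemma 2.3 and Fatou's lemma, $\|Z(q)\|_2\le\rho(q)$. In particular, $Z(q)$ does not depend on the representation of $q$. Hence (2.3) extends uniquely to a linear map $Z(\cdot):\mathcal K\to L_2$ with
$$
\|Z(H)\|_2\le\rho(H).\tag{2.5}
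$$
The limit variable is $Z:=Z(h)$.

To state the formula for $Z$ given in [14], let $\varphi^{(0)}$ and $\varphi^{(1)}$ be compactly supported Lipschitz scale and wavelet functions of an orthonormal multiresolution analysis, with $\int\varphi^{(0)}=1$; see [4]. For $e\in\{0,1\}^d$ and $k\in\mathbb Z^d$, write
$$\Psi^{(e)}_{j,k}(x)=2^{jd/2}\prod_{i=1}^d\varphi^{(e_i)}(2^jx_i-k_i).$$
Let $I_{J,L}$ consist of the pairs $(\Psi^{(e)}_{j,k},\Psi^{(e')}_{j,k'})$ with $k,k'\in\{-L,\dots,L\}^d$ for which either $j=0$ and $e=e'=0$, or $0\le j<J$ and $(e,e')\ne0$. Let $g_c$ be $h$ clipped at the levels $\pm\max_{[-c,c]^{2d}}|h|$, and let $h_c=g_c^\circ$, centered with respect to $P_X$. We write $\langle\cdot,\cdot\rangle$ for the Lebesgue inner product.

**Theorem 2.1** ([14, Theorems 2.1 and 2.2]). *Assume (A1), (A2), and either (A3) or (A4).*

*(i) $nU_n\xrightarrow{d}Z$. If $\mathbb E|h(X_1,X_1)|<\infty$, then also $nV_n\xrightarrow{d}Z+\mathbb Eh(X_1,X_1)$.*

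*(ii) With all limits taken in $L_2$,*
$$
Z=\lim_{c\to\infty}\lim_{J\to\infty}\lim_{L\to\infty}\sum_{(u,v)\in I_{J,L}}\langle h_c,u\otimes v\rangle\big[G(u)G(v)-\operatorname{cov}(u(X_1),v(X_1))\big].\tag{2.6}
$$

The inner products in (2.6) are the coefficients $\alpha^{(c)}$ and $\beta^{(c,e)}$ of [14], and the variables $G(\Psi^{(e)}_{j,k})$ are the jointly normal variables appearing there. Part (i) is a special case of the following array version.

**Theorem 2.2.** *Let $(X_k)$ and $h$ be as in Theorem 2.1. Suppose that an array and kernels $h_n\to h$ satisfy (B1) and (B2), possibly with other values of $\delta,\gamma,\nu$. Then $W_n(h_n)\xrightarrow{d}Z$. If moreover $\mathbb E|h_n(X_{n,1},X_{n,1})|\to\mathbb E|h(X_1,X_1)|<\infty$, then*
$$
\frac1n\sum_{i=1}^n h_n(X_{n,i},X_{n,i})\xrightarrow{P}\mathbb Eh(X_1,X_1).
$$

## 3. Consistency of model-based bootstrap methods

Now let the symmetric kernel depend on a parameter, and let $h$, $U_n$, $V_n$ and $Z$ refer to $h(\cdot,\cdot,\theta)$. The statistics $U_n^*$ and $V_n^*$ are computed from a bootstrap sample $(X_k^*)$ and the kernel $h(\cdot,\cdot,\widehat\theta_n)$. We write $P^*$ and $\mathbb E^*$ for probability and expectation given $X_1,\dots,X_n$. The assumptions are again those of [14]. In them, stationarity and all bounds on conditional quantities are required on events whose probability tends to one, and the bounds are nonrandom.

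**(A1\*)** Under $P^*$, the sequence $(X_k^*)$ is stationary, $\mathbb E^*|X_1^*|\le C$, and its dependence coefficients are at most $\bar\tau_r$, where $\sum_r r\bar\tau_r^\delta<\infty$ for some $\delta\in(0,1)$. For all $s,t$, $(X_s^*,X_t^*)\xrightarrow{d}(X_s,X_t)$ in probability.

**(A2\*)** $\widehat\theta_n\xrightarrow{P}\theta$, and $\mathbb E^*h(X_1^*,y,\widehat\theta_n)=0$ for all $y$. For some $\nu>(2-\delta)/(1-\delta)$ and a conditionally independent copy $\widetilde X_1^*$ of $X_1^*$,
$$\sup_{1\le k<n}\mathbb E^*|h(X_1^*,X_{1+k}^*,\widehat\theta_n)|^\nu+\mathbb E^*|h(X_1^*,\widetilde X_1^*,\widehat\theta_n)|^\nu\le C.$$

**(A3\*)** $\sum_r r\bar\tau_r^{\delta^2}<\infty$, and $h$ is continuous in its third argument on a neighbourhood $U(\theta)$ of $\theta$. The kernel $h(\cdot,\cdot,\widehat\theta_n)$ satisfies the increment bound of (A4) with a function $f(\cdot,\widehat\theta_n)$, where $f$ is continuous on $\mathbb R^{4d}\times U(\theta)$. The expectation in (A4), formed with $f(\cdot,\widehat\theta_n)$ and with the conditional law of $X_1^*$ in place of $P_X$, is at most $C$.

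To pass from weak convergence to uniform convergence of distribution functions, we need the following fact.

**Lemma 3.1.** *Under the assumptions of Theorem 2.1,*
$$Z=\mathbb EZ+\sum_k\lambda_k(\zeta_k^2-1),$$
*where the $\zeta_k$ are independent standard normal variables and $\sum_k\lambda_k^2<\infty$. In particular, $Z$ has a continuous distribution function if $\operatorname{var}(Z)>0$.*

**Theorem 3.1** ([14, Theorem 3.1]). *Assume (A1), (A2), (A4) and (A1\*)–(A3\*).*

*(i) $nU_n^*\xrightarrow{d}Z$ in probability. If $\operatorname{var}(Z)>0$, then*
$$\sup_x|P^*(nU_n^*\le x)-P(nU_n\le x)|\xrightarrow{P}0.$$

*(ii) Suppose also that $\mathbb E^*|h(X_1^*,X_1^*,\widehat\theta_n)|\xrightarrow{P}\mathbb E|h(X_1,X_1,\theta)|<\infty$. Then $nV_n^*\xrightarrow{d}Z+\mathbb Eh(X_1,X_1,\theta)$ in probability. If $\operatorname{var}(Z)>0$, then*
$$\sup_x|P^*(nV_n^*\le x)-P(nV_n\le x)|\xrightarrow{P}0.$$

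**Remark.** The maximum over $a_1,a_2$ in (A4) is used only to prove the wavelet formula (2.6). Theorems 2.1(i), 2.2 and 3.1 remain true with $A=0$ in (A4) and (A3\*).

## 4. Proofs

### 4.1. Proofs of the main theorems

**Proof of Theorem 2.2.** Let $\varepsilon>0$. Apply Lemma 2.2(ii) both to the given array and to the constant array. Taking first $c$ and then $m$ large, we obtain one finite-rank kernel $q$ with
$$
\limsup_n\|W_n(h_n)-W_n(q)\|_2\le\varepsilon,\qquad\|Z-Z(q)\|_2\le\rho(h-q)\le\varepsilon .
$$
By Lemma 2.3(ii), $\limsup_n|\mathbb Eg(W_n(h_n))-\mathbb Eg(Z)|\le2\varepsilon$ for every bounded $1$-Lipschitz function $g$. This proves the first claim.

For the second, let $D_n=h_n(X_{n,1},X_{n,1})$ and $D=h(X_1,X_1)$. Define $D_n^c$ and $D^c$ in the same way from $T_ch_n$ and $T_ch$. By Lemma 2.2(i) and (B1), $\mathbb ED_n^c\to\mathbb ED^c$ and $\mathbb E|D_n^c|\to\mathbb E|D^c|$. Lemma 2.3(i) then gives
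$$\frac1n\sum_iT_ch_n(X_{n,i},X_{n,i})\xrightarrow{P}\mathbb ED^c .$$
Since $T_c$ moves values towards zero without reversing their sign, the $L_1$-error caused by truncating the average is at most
$$
\mathbb E|D_n-D_n^c|=\mathbb E|D_n|-\mathbb E|D_n^c|\longrightarrow\mathbb E|D|-\mathbb E|D^c|=\mathbb E|D-D^c| .
$$
The right-hand side tends to zero as $c\to\infty$, by dominated convergence. ∎

**Proof of Theorem 2.1.** (i) Apply Theorem 2.2 to the constant array with $h_n=h$. Degeneracy gives $W_n(h)=nU_n$, and $nV_n=nU_n+n^{-1}\sum_ih(X_i,X_i)$.

(ii) Lemma 2.1 and (2.5) yield a dominated convergence rule for kernels in $\mathcal K$:
$$
H_k\to H\text{ locally uniformly and }\sup_k[H_k]<\infty\quad\Longrightarrow\quad Z(H_k)\to Z(H)\text{ in }L_2.\tag{4.1}
$$
The sum in (2.6) is $Z(\Pi_{J,L}h_c)$, where $\Pi_{J,L}H=\sum_{I_{J,L}}\langle H,u\otimes v\rangle\,u\otimes v$. We apply (4.1) to each of the three limits.

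*The limit in $L$.* Fix $c$ and $J$. The coefficients are bounded because $h_c$ is bounded, and each point lies in the supports of boundedly many terms. So the kernels $\Pi_{J,L}h_c$ are uniformly bounded and uniformly Lipschitz. On each ball they eventually equal the full sum $\Pi_Jh_c$. By (2.2) and (4.1), $Z(\Pi_{J,L}h_c)\to Z(\Pi_Jh_c)$.

*The limit in $J$.* The multiresolution identity gives $\Pi_JH(z)=\int K_J(z,w)H(w)\,dw$, where
$$
K_J(z,w)=\prod_{i=1}^{2d}\sum_{k\in\mathbb Z}2^J\varphi^{(0)}(2^Jz_i-k)\,\varphi^{(0)}(2^Jw_i-k).
$$
This identity is standard for $H\in L_2$, and it extends to bounded $H$ because the supports are compact. Put $\varepsilon=2^{-J}$. Then $K_J$ is bounded by $C\varepsilon^{-2d}$, has Lipschitz constant at most $C\varepsilon^{-2d-1}$ in $z$, and vanishes for $|z-w|>C\varepsilon$. Each factor of $K_J$ integrates to one in $w_i$, by the standard identity $\sum_k\varphi^{(0)}(\cdot-k)=1$.

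It follows that $\Pi_J(h_c-g_c)$, like $h_c-g_c$, is a function of $x$ plus a function of $y$. Such kernels are annihilated by $W_n$, so $Z(\Pi_Jh_c)=Z(\Pi_Jg_c)$.

Write $g=g_c$. Let $F(z)=\operatorname{Lip}(h)$ under (A3), and $F(z)=\max_{a_1,a_2\in[-A,A]^d}f(x,x+a_1,y,y+a_2)$ under (A4). For large $J$, we have $|g(w)-g(z)|\le C\varepsilon F(z)$ whenever $|w-z|\le C\varepsilon$. Therefore $|\Pi_Jg-g|\le C\varepsilon F$, and $\Pi_Jg\to g$ locally uniformly. Moreover,
$$
|\Pi_Jg(z)-\Pi_Jg(z')|\le|g(z)-g(z')|+C\,(F(z)+F(z'))\,|z-z'|.\tag{4.2}
$$
For $|z-z'|>\varepsilon$, this follows from the preceding bound. For $|z-z'|\le\varepsilon$, the left-hand side equals
$$
\Big|\int\big(K_J(z,w)-K_J(z',w)\big)\big(g(w)-g(z)\big)\,dw\Big|\le CF(z)\,|z-z'| .
$$
Now $\|\Pi_Jg\|_\infty\le C\|g\|_\infty$ and $[g]\le[h]$. Hence (4.2), together with (2.4) in the case (A4), bounds $[\Pi_Jg]$ uniformly for large $J$. By (4.1), $Z(\Pi_Jg_c)\to Z(g_c)$.

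*The limit in $c$.* We have $[g_c]\le[h]$ and $g_c=h$ on $[-c,c]^{2d}$. So $Z(g_c)\to Z(h)$ by (4.1). ∎

**Proof of Theorem 3.1.** It suffices to show that every subsequence has a further subsequence along which the conditional laws converge weakly almost surely. By the Borel–Cantelli lemma and a diagonal argument, we can choose it so that, almost surely, the events in (A1\*)–(A3\*) occur for all large $n$ and the countably many assumed convergences hold.

Fix such an outcome. Let row $n$ have the conditional law of $X_1^*,\dots,X_n^*$, and put $h_n=h(\cdot,\cdot,\widehat\theta_n)$. Then (B1) holds with $\gamma=\delta$. The kernels $h_n$ converge pointwise to $h$ by continuity in the parameter. They have a common Lipschitz constant on each ball because $f$ is continuous. Finally, $N_{n,\nu}(h_n)$ is bounded by (A2\*), and $M_n(h_n)$ is bounded by (A3\*) and (2.4). Thus (B2) holds.

By (A2\*) and symmetry, $W_n(h_n)$ has the conditional law of $nU_n^*$. Theorem 2.2, whose proof is unchanged along a subsequence, gives both weak limits. The uniform statements follow from Theorem 2.1, Lemma 3.1 and Pólya's theorem. ∎

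### 4.2. Proofs of auxiliary results

When working within one row, we write $X_i$ for $X_{n,i}$.

**Proof of Lemma 2.1.** Put $N=N_{n,p}(H)\le B$. Jensen's inequality gives $N_{n,p}(H^\circ)\le4N$. Adjoining an independent variable with law $P_n$ in the definition of $M_n$ gives $M_n(H^\circ)\le3B$.

Expand $\mathbb EW_n(H)^2$ as $n^{-2}$ times the sum of the terms $\mathbb E\,\xi\zeta$, where
$$
\xi=H^\circ(X_i,X_j),\qquad\zeta=H^\circ(X_k,X_l),\qquad i\ne j,\quad k\ne l.
$$
Sort the four indices as $i_1\le i_2\le i_3\le i_4$, and let $r=\max\{i_2-i_1,\,i_4-i_3\}$. At most $24(2r+1)n^2$ terms have a given value of $r$. For $r=0$ we use $|\mathbb E\,\xi\zeta|\le16N^2\le16B^\delta N^{2-\delta}$.

For $r\ge1$ we apply (2.1). If $r=i_2-i_1$, replace $(X_{i_2},X_{i_3},X_{i_4})$ by a coupled copy independent of $X_{i_1}$. Otherwise, replace $X_{i_4}$ by a coupled copy independent of $(X_{i_1},X_{i_2},X_{i_3})$. Call the resulting factors $\xi'$ and $\zeta'$.

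In both cases, one of the four arguments is now independent of the other three, so $\mathbb E\,\xi'\zeta'=0$ by degeneracy of $H^\circ$. Each new pair of arguments has the law of a test pair and lies within $L_1$-distance $\bar\tau_r$ of the old pair. Thus $\xi,\zeta,\xi',\zeta'$ have $L_p$-norm at most $4N$, while $\xi-\xi'$ and $\zeta-\zeta'$ have $L_1$-norm at most $3B\bar\tau_r^\gamma$.

Since $\delta+(2-\delta)/p=1$, Hölder's inequality gives $\mathbb E|SS'|\le\|S\|_1^\delta\|S\|_p^{1-\delta}\|S'\|_p$ for any random variables $S,S'$. Therefore
$$
|\mathbb E\,\xi\zeta|\le\mathbb E|(\xi-\xi')\zeta|+\mathbb E|(\zeta-\zeta')\xi'|\le CB^\delta N^{2-\delta}\,\bar\tau_r^{\gamma\delta}.
$$
Summing over $r$ yields $\mathbb EW_n(H)^2\le CB^\delta N^{2-\delta}$.

Finally, let $\kappa=1/p-1/\nu$. For a test pair $Y$, the inequalities of Hölder and Markov give
$$
\|H(Y)\|_p\le\sup_{|z|\le R}|H(z)|+B\,P(|Y|>R)^\kappa\le\sup_{|z|\le R}|H(z)|+CBR^{-\kappa}.
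$$
This bounds $N$ and proves the lemma. ∎

**Proof of Lemma 2.2.** The definition of $T_c$ shows that
$$
|T_cH|\le\min\{|H|,c\},\qquad|T_cH(z)-T_cH(z')|\le|H(z)-H(z')|+|z-z'|.
$$
Also, $T_cH(z)=0$ for $|z|\ge c$. By (B2), the kernels $T_ch_n$ therefore have a common global Lipschitz constant $L_c$. They converge pointwise to $T_ch$ and are supported in one ball, so they converge uniformly. This proves (i).

The same two inequalities bound $[h_n-T_ch_n]_n$ uniformly in $n$ and $c$. For any $R$, the kernel $h_n-T_ch_n$ vanishes on $\{|z|\le R\}$ once $c\ge R+\sup_n\sup_{|z|\le R}|h_n(z)|$, and this threshold is finite by (B2). Lemma 2.1 gives
$$
\lim_{c\to\infty}\sup_n\|W_n(h_n-T_ch_n)\|_2=0.
$$

Now fix $c$. On each grid cell, $q_{c,m}$ is a convex combination of the values of $T_ch$ at the vertices. Each of its partial derivatives is a convex combination of difference quotients of $T_ch$ along edges. Hence
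$$
\|q_{c,m}\|_\infty\le c,\qquad\operatorname{Lip}(q_{c,m})\le L_c,\qquad\|q_{c,m}-T_ch\|_\infty\le2dL_c/m.
$$
By (2.2), $[T_ch_n-q_{c,m}]_n\le B_c$ for a constant $B_c$ independent of $n$ and $m$. Part (i) and Lemma 2.1, with $R\to\infty$, now give
$$
\limsup_{n\to\infty}\mathbb E\,W_n(T_ch_n-q_{c,m})^2\le CB_c^\delta\,(2dL_c/m)^{2-\delta}.
$$
This tends to zero as $m\to\infty$, which proves (ii). ∎

**Proof of Lemma 2.3.** Let $\zeta$ be a bounded complex function of $X_1,\dots,X_s$, let $g$ be Lipschitz, and let $s+r\le i\le j$. By (2.1),
$$
\big|\mathbb E\,\zeta\,\big(g(X_i,X_j)-\mathbb Eg(X_i,X_j)\big)\big|\le\|\zeta\|_\infty\operatorname{Lip}(g)\,\bar\tau_r.\tag{4.3}
$$
Note that $\sum_r r\bar\tau_r<\infty$. The average in (i) thus has variance $O(1/n)$, which proves (i).

For (ii), let $u$ be bounded and Lipschitz, and put
$$\xi_i=u(X_{n,i})-\mathbb Eu(X_{n,i}),\qquad S_k=n^{-1/2}\sum_{i\le k}\xi_i,\qquad \chi_k=\mathbb Ee^{\mathrm iS_k},\qquad \sigma^2=\Gamma(u,u).$$
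We show that $\chi_n\to e^{-\sigma^2/2}$. Fix $m$, and for $0\le k\le n-m$ let $D=\xi_{k+1}+\dots+\xi_{k+m}$. The constants in the following three estimates do not depend on $k$, $m$ or $n$.

First, telescoping and (4.3) give
$$
|\mathbb E\,e^{\mathrm iS_k}D|\le\sum_{l=1}^k\sum_{j=1}^m\big|\mathbb E\,(e^{\mathrm iS_l}-e^{\mathrm iS_{l-1}})\,\xi_{k+j}\big|\le Cn^{-1/2}\sum_r r\bar\tau_r .
$$
Second, applying (4.3) across the larger of the two gaps $j\ge1$ and $s\ge0$ gives
$$|\mathbb E\,(e^{\mathrm iS_k}-\chi_k)\,\xi_{k+j}\xi_{k+j+s}|\le C\bar\tau_{\max\{j,s\}}.$$
Summing over $j$ and $s$, we get $|\mathbb E\,e^{\mathrm iS_k}D^2-\chi_k\mathbb ED^2|\le C\sum_r r\bar\tau_r$.

Third, the convergence of pairs in (B1) shows that $\mathbb ED^2$ tends to the corresponding variance for the original sequence. By (4.3) for that sequence, this variance differs from $m\sigma^2$ by at most $C\sum_r r\tau_r$.

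Taylor's formula now yields, for $n\ge n_0(m)$,
$$
\chi_{k+m}=\chi_k+\frac{\mathrm i}{\sqrt n}\,\mathbb E\,e^{\mathrm iS_k}D-\frac1{2n}\,\mathbb E\,e^{\mathrm iS_k}D^2+O\Big(\frac{m^3}{n^{3/2}}\Big)=\Big(1-\frac{m\sigma^2}{2n}\Big)\chi_k+O\Big(\frac1n\Big),
$$
where the last constant is independent of $k$ and $m$. Iterate this $\lfloor n/m\rfloor$ times, starting from $\chi_0=1$. The remaining summands, fewer than $m$, contribute $O(m/\sqrt n)$. Hence $\limsup_n|\chi_n-e^{-\sigma^2/2}|\le C/m$, and $m$ is arbitrary.

Write $\bar u=u-\mathbb Eu(X_{n,1})$ and $G_n(u)=n^{-1/2}\sum_i\bar u(X_{n,i})$. Since $G_n$ is linear in $u$, we have shown that its finite-dimensional distributions converge to those of $G$. Finally,
$$
W_n(u\otimes v)=G_n(u)G_n(v)-\frac1n\sum_{i=1}^n(\bar u\bar v)(X_{n,i}).
$$
By (i) and (B1), the last average tends to $\operatorname{cov}(u(X_1),v(X_1))$ in probability. Linearity and the continuous mapping theorem give (ii). ∎

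**Proof of Lemma 3.1.** The second Wiener chaos of $G$ is the closed linear span in $L_2$ of the variables $G(u)G(v)-\Gamma(u,v)$. It contains $Z(q)-\mathbb EZ(q)$ for every finite-rank $q$, and hence it contains $Z-\mathbb EZ$.

Every element of the second chaos has the form $\sum_k\lambda_k(\zeta_k^2-1)$, with independent standard normal $\zeta_k$ and $\sum_k\lambda_k^2<\infty$ (Janson [13, Theorem 6.1]). If $\operatorname{var}(Z)>0$, then some $\lambda_k$ is nonzero. In that case $Z$ is the sum of the atomless variable $\lambda_k\zeta_k^2$ and a variable independent of it, so $Z$ has no atoms. ∎
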